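\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\rrp}{\textsc{reaper}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}

\title{Sharp recovery thresholds and error rates\\ for the \rrp\ relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a dataset mixes inliers near a subspace with an unlabeled collection of outliers. The \rrp\ program of Lerman, McCoy, Tropp, and Zhang estimates the subspace by convex optimization. This paper gives a computable condition that is sufficient for exact recovery and, for almost every placement of the outliers, necessary. Under this condition, we prove an error bound that holds at every noise level and has the optimal leading constant. We then locate the phase transition of \rrp\ in the Gaussian Haystack Model. When the subspace is low-dimensional and the outliers are plentiful, \rrp\ attains the minimax error rate of outlier-free principal component analysis up to this transition. The same statement is false when there is a single outlier.
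\end{abstract}

\section{Introduction}

Subspace models are a basic tool in computer vision, text analysis, and genetics. Data from these fields often contain points that do not follow the model, and a few such points can ruin principal component analysis (PCA). Lerman, McCoy, Tropp, and Zhang~\cite{LMTZ} introduced a convex program, called \rrp, that resists this contamination, and they bounded its error under a sufficient condition. Their analysis leaves three questions open.

\begin{description}
\item[Exact recovery.] For precisely which noiseless datasets does \rrp\ succeed?
\item[Phase transition.] Where is the boundary between success and failure for random data?
\item[Noise.] How much inlier noise can \rrp\ tolerate, and what do the outliers cost in accuracy?
\end{description}

\noindent This paper addresses all three.

\subsection{Notation and Preliminaries}

The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm, while $\|\cdot\|_F$ and $\|\cdot\|_{S_1}$ are the Frobenius and Schatten 1-norms. Eigenvalues $\lambda_k(\cdot)$ are listed in decreasing order, and $|W|:=(W^\top W)^{1/2}$. We put $\tilde x:=x/\|x\|$ with $\tilde 0:=0$; on a matrix, the tilde acts column by column.

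Throughout, $L\subset\R^D$ is a subspace with dimension $d\ge1$, codimension $m:=D-d\geq1$, and orthoprojector $\Pi_L$. We split every data point as
\[
x=y+z,\qquad y:=\Pi_Lx,\qquad z:=\Pi_{L^\perp}x .
\]
The matrices $X_\In,Y_\In,Z_\In$ have these vectors as columns, one for each inlier, and $X_\Out,Y_\Out,Z_\Out$ do the same for the outliers. If $\Pi$ is a rank-$d$ orthoprojector, then $(I-\Pi)\Pi_L$ and $\Pi\,\Pi_{L^\perp}$ have the same nonzero singular values, and $\Pi-\Pi_L$ has each of them twice.

\subsection{The \rrp\ Problem}

Given a dataset $\mathcal X\subset\R^D$, the \rrp\ problem is
\begin{equation}\label{eq:rrp}
\text{minimize}\quad f(P):=\sum_{x\in\mathcal X}\|x-Px\|
\quad\text{subject to}\quad 0\preceq P\preceq I,\quad \tr P=d .
\end{equation}
A solution $P_\star$ is \emph{rounded} to the orthoprojector $\Pi_\star$ onto a dominant $d$-dimensional invariant subspace of $P_\star$. Our results hold for every solution and every way of breaking ties.

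\subsection{Main Contributions}

Theorem~\ref{thm:main} replaces the main theorem of~\cite{LMTZ} by a statement whose hypothesis is generically necessary and whose leading constant is optimal among all estimators. It applies wherever the earlier theorem does, and its bound is at least four times smaller.

Theorem~\ref{thm:phase} determines the phase transition for Gaussian data. For example, let inliers and outliers have equal energy, let $1\ll d\ll D$, and suppose there are $\rho_\In d$ inliers and $\rho_\Out D$ outliers. Then the transition occurs at
\begin{equation}\label{eq:curve}
\rho_\In(\rho_\In-1)=(1+\sqrt{\rho_\Out})^4+\rho_\Out .
\end{equation}

One would next hope that, whenever \rrp\ succeeds without noise, its error with noise has the same order as if the outliers had been removed. Theorem~\ref{thm:noise} proves this for a low-dimensional subspace hidden among many outliers. Proposition~\ref{prop:one} disproves it in general.

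\subsection{Roadmap}

Section~\ref{sec:det} contains the deterministic theory, and Section~\ref{sec:hay} treats random data. Section~\ref{sec:related} discusses related work. The longer proofs are in the appendices.

\section{Deterministic Analysis of the \rrp\ Problem}\label{sec:det}

\subsection{The Data Model}

We use the In \& Out Model of~\cite{LMTZ}. The dataset consists of $N_\In$ inliers, regarded as lying near $L$, and $N_\Out$ outliers, which are arbitrary points of $\R^D\setminus L$. We assume that the projections $y$ of the inliers span $L$. Sums over the two groups are written $\sum_\In$ and $\sum_\Out$.

The residual, permeance, alignment, and stability statistics of~\cite{LMTZ} are
\[
\cR:=\sum_\In\|z\|,\qquad
\cP:=\min_{u\in L,\ \|u\|=1}\sum_\In|\langle u,y\rangle|,\qquad
\cA:=\|X_\Out\|\,\|\tilde Z_\Out\|,\qquad
\cS:=\frac{\cP}{4\sqrt d}-\cA .
\]
Theorem~2.1 of that paper states that
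\begin{equation}\label{eq:old}
\|\Pi_\star-\Pi_L\|_{S_1}\le\frac{4\cR}{\cS-\cR}\qquad\text{when }\cR<\cS .
\end{equation}

\subsection{Exact Summary Parameters}

Let $\mathbb W$ be the space of $D\times D$ matrices with $W=W\Pi_L$. The inliers define a norm on this space:
\[
\varphi(W):=\sum_\In\|Wy\| .
\]
The outliers can pull the estimate toward a direction in $L^\perp$, and they can tilt it. These two effects are recorded by the matrices $H$ and $T$ below, which we combine into an \emph{alignment matrix} $M\in\mathbb W$:
\[
H:=\sum_\Out\tilde zz^\top,\qquad T:=\sum_\Out\tilde zy^\top,\qquad M:=\|H\|\,\Pi_L+T .
\]
Define the \emph{outlier load}, the \emph{exact permeance}, and the \emph{exact stability} by
\begin{equation}\label{eq:stats}
\kappa:=\max_{0\ne W\in\mathbb W}\frac{\langle M,W\rangle}{\varphi(W)},\qquad
\cP_\star:=\min_{0\ne W\in\mathbb W}\frac{\varphi(W)}{\|W\|_{S_1}},\qquad
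\cS_\star:=(1-\kappa)\,\cP_\star .
\end{equation}
Since $\varphi(W)=\varphi(|W|)$ and $\tr W\le\tr|W|=\|W\|_{S_1}$, we also have
\begin{equation}\label{eq:Pdual}
\frac1{\cP_\star}=\max_{0\ne W\in\mathbb W}\frac{\langle \Pi_L,W\rangle}{\varphi(W)} .
\end{equation}
Thus $\kappa$ and $1/\cP_\star$ are values of second-order cone programs.

\subsection{Performance of \rrp\ with Deterministic Data}

\begin{thm}[Sharp Performance Analysis]\label{thm:main}
Under the In \& Out Model, the following statements hold.
\begin{enumerate}
\item[(i)] If $\kappa<1$, then for every value of $\cR$,
\begin{equation}\label{eq:new}
\|\Pi_\star-\Pi_L\|_{S_1}\le\frac{4\cR}{\max\{\cS_\star-2\cR,\ \cS_\star/2\}} .
\end{equation}
If also $\cR=0$, then $\Pi_L$ is the unique solution of~\eqref{eq:rrp}.
\item[(ii)] If $\cR=0$ and $\kappa>1$, then $\Pi_L$ does not solve~\eqref{eq:rrp}.
\item[(iii)] Fix inliers contained in $L$. For Lebesgue-almost every choice of the outliers, $\Pi_\star=\Pi_L$ if and only if $\kappa<1$.
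\end{enumerate}
\end{thm}

Two propositions, proved in Appendix~\ref{app:det}, help to interpret this result.

\begin{prop}[Comparison of Statistics]\label{prop:compare}
We have $\cS_\star\ge\cP_\star-\|M\|\ge4\cS$, and
\[
\cP_\star\ge\max\Big\{\frac{\cP}{\sqrt d},\ \lambda_d\Big(\sum_\In\tilde yy^\top\Big)\Big\},\qquad
\|M\|\le\min\Big\{\sqrt2\,\cA,\ \sum_\Out\|x\|\Big\}.
\]
\end{prop}

\begin{prop}[Optimality]\label{prop:opt}
Fix $1\le d<D$ and $\kappa_0\in(0,1)$. Let $\widehat\Pi$ be any estimator that returns the target projector whenever $\cR=0$ and $\kappa<1$. There is a sequence of datasets with $\kappa\to\kappa_0$ and $0<\cR/\cS_\star\to0$ along which $\|\widehat\Pi-\Pi_L\|_{S_1}=(4-o(1))\,\cR/\cS_\star$.
\end{prop}

Let us draw some consequences.
\begin{enumerate}
\item Whenever~\eqref{eq:old} applies, the right-hand side of~\eqref{eq:new} is at most $\cR/(\cS-\cR)$. The restriction $\cR<\cS$ has disappeared.

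\item The constant $4$ cannot be lowered by any method. For large noise we prove only the bound $8\cR/\cS_\star$, and we do not know whether $4\cR/\cS_\star$ always holds.

\item Part (iii) says more than part (ii), because rounding could conceivably repair an inexact solution. It does so only on a null set.

\item For inliers in $L$, the number $\cP_\star$ is the exact breakdown point. Recovery holds against all outliers with $\sum_\Out\|x\|<\cP_\star$. On the other hand, one outlier $x\in L^\perp$ gives $\kappa=\|x\|/\cP_\star$, so a generic perturbation of it defeats \rrp\ once $\|x\|>\cP_\star$. For unit-norm data with isotropic inliers, it suffices that $N_\Out<N_\In/d$. Inliers divided evenly among $d$ axes show that no method can relax this last condition; see~\cite[Ex.~1]{ML}.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}}

We prove (i) and (ii) here; part (iii) is in Appendix~\ref{app:generic}. For a feasible matrix $P$, write
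\begin{equation}\label{eq:blocks}
Q:=I-P,\quad A:=\Pi_LQ\Pi_L,\quad B:=\Pi_{L^\perp}P\Pi_L,\quad C:=\Pi_{L^\perp}P\Pi_{L^\perp},\quad W:=A+B .
\end{equation}
Then $P=\Pi_L-A+B+B^\top+C$, where $A,C\succeq0$ and $\tr A=\tr C$. Since $Q\Pi_L=A-B$, we have $\|Qy\|=\|Wy\|$ for all $y\in L$.

\begin{lemma}[Ascent of the Objective]\label{lem:ascent}
Let $\kappa<1$. If $P$ is feasible and $f(P)\le f(\Pi_L)$, then $\varphi(W)\le2\cR/(1-\kappa)$.
\end{lemma}

\begin{proof}
Each outlier satisfies $\|Qx\|\ge\langle\tilde z,Qx\rangle=\|z\|-\langle\tilde z,By\rangle-\langle\tilde z,Cz\rangle$. The subtracted terms sum to
\[
\langle T,B\rangle+\langle H,C\rangle\le\langle T,B\rangle+\|H\|\tr A=\langle M,W\rangle\le\kappa\,\varphi(W).
\]
Each inlier satisfies $\|Qx\|\ge\|Wy\|-\|z\|$, because $\|Q\|\le1$. Therefore $f(P)-f(\Pi_L)\ge(1-\kappa)\varphi(W)-2\cR$.
\end{proof}

\begin{lemma}[Effect of Rounding]\label{lem:round}
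Let $\Pi$ be a rounding of a feasible $P$. Put $e:=\|(I-\Pi)\Pi_L\|_{S_1}$ and $w:=\|W\|_{S_1}$. Then $e\le w+w\min\{1,e\}$.
\end{lemma}

\begin{proof}
The matrix $P':=(I-\Pi)P$ is positive semidefinite. Since $\Pi$ maximizes $\tr(\Pi P)$ over rank-$d$ orthoprojectors,
\[
\tr P'=d-\tr(\Pi P)\le d-\tr(\Pi_LP)=\tr A\le w .
\]
Now write $(I-\Pi)\Pi_L=(I-\Pi)Q\Pi_L+P'(I-\Pi)\Pi_L$. The first term has Schatten 1-norm at most $w$. The second has Schatten 1-norm at most $(\tr P')\|(I-\Pi)\Pi_L\|\le w\min\{1,e\}$.
\end{proof}

To obtain (i), apply both lemmas to $P_\star$. The first gives $w\le2\cR/\cS_\star$. The second gives $e\le2w$, and also $e\le w/(1-w)$ when $w<1$. As $\|\Pi_\star-\Pi_L\|_{S_1}=2e$, we reach~\eqref{eq:new}. If $\cR=0$, then $W=0$, so $A=B=C=0$.

For (ii), choose $W_0\in\mathbb W$ with $\langle M,W_0\rangle>\varphi(W_0)$. Set $A:=|\Pi_LW_0|$, $B:=\Pi_{L^\perp}W_0$, and $C:=(\tr A)vv^\top$, where $v\in L^\perp$ is a top unit eigenvector of $H$. Then $\varphi(A+B)=\varphi(W_0)$ and $\tr A\ge\tr(\Pi_LW_0)$, so
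\begin{equation}\label{eq:descent}
\varphi(A+B)-\langle T,B\rangle-\langle H,C\rangle<0 .
\end{equation}
This inequality survives when we add $\eta\Pi_L/d$ to $A$ and $\eta\Pi_{L^\perp}/m$ to $C$ for small $\eta>0$. Now $A$ is positive definite on $L$, and $C$ is positive definite on $L^\perp$. By Schur complements, $P_t:=\Pi_L+t(-A+B+B^\top+C)$ is feasible for small $t>0$. The right derivative of $f(P_t)$ at $t=0$ is the left-hand side of~\eqref{eq:descent}, so $\Pi_L$ is not optimal. \qed

\section{Theoretical Example: The Haystack Model}\label{sec:hay}

\subsection{The Model}

In the Haystack Model of~\cite{LMTZ}, the points are independent centered Gaussian vectors. The inliers and the outliers have respective covariances
\[
\frac{\sigma_\In^2}{d}\,\Pi_L+\frac{\sigma^2}{m}\,\Pi_{L^\perp}
\qquad\text{and}\qquad\frac{\sigma_\Out^2}{D}\,I ,
\]
where $\sigma\ge0$ is the noise level. The sampling ratios are $\rho_\In:=N_\In/d$ and $\rho_\Out:=N_\Out/D$. We assume $N_\In>d$ and $N_\Out\ge1$.

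Let $\mu_k:=\E\|g\|/\sqrt k$ for a standard normal $g\in\R^k$. These numbers lie in $[\sqrt{2/\pi},1)$ and tend to $1$. Define
\[
\bar p:=\sigma_\In\,\mu_d\sqrt{\rho_\In(\rho_\In-1)},\qquad
\bar h:=\sigma_\Out\,\mu_m\frac{(\sqrt m+\sqrt{N_\Out})^2}{\sqrt{mD}},\qquad
\bar\kappa:=\frac{\sqrt{\bar h^2+\sigma_\Out^2\,\rho_\Out}}{\bar p}.
\]

\subsection{The Phase Transition}

\begin{thm}[Phase Transition]\label{thm:phase}
Consider any sequence of Haystack Models for which
\begin{equation}\label{eq:regime}
\frac{\min\{N_\In-d,\ m+N_\Out\}}{\log N_\In}\to\infty .
\end{equation}
Then $\kappa/\bar\kappa\to1$ and $\cP_\star/\bar p\to1$ in probability. In particular, when $\sigma=0$,
\[
\mathbb P\{\Pi_\star=\Pi_L\}\to
\begin{cases}1,&\text{if }\limsup\bar\kappa<1,\\ 0,&\text{if }\liminf\bar\kappa>1.\end{cases}
\]
\end{thm}

The proof is in Appendix~\ref{app:phase}. Condition~\eqref{eq:regime} allows fixed dimension, fixed codimension, and proportional growth. Two cases with $\sigma_\In=\sigma_\Out$ are worth recording.

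When $1\ll d\ll D$, the equation $\bar\kappa=1$ becomes~\eqref{eq:curve}. This curve starts at $\rho_\In=(1+\sqrt5)/2$ and has asymptotic slope one. By comparison, \cite[Thm.~3.1]{LMTZ} requires at least $\rho_\In>60\rho_\Out+72$.

When $m=o(D)$ and $\rho_\In=2$, the transition occurs at $N_\Out\sim\sqrt{2mD}/\mu_m$. The bounds in~\cite{LMTZ} are vacuous here, and the sharp condition for Tyler's M-estimator~\cite{Zha,LZ26} permits only $N_\Out\le2m$.

\subsection{Noisy Inliers}

If~\eqref{eq:regime} holds and $\limsup\bar\kappa<1$, then Theorems~\ref{thm:main} and~\ref{thm:phase} give, with probability tending to one,
\begin{equation}\label{eq:cor}
\|\Pi_\star-\Pi_L\|_{S_1}\le\frac{(8+o(1))\,\sigma N_\In}{(1-\bar\kappa)\,\bar p}.
\end{equation}
This bound treats the noise as adversarial, so it does not vanish as $N_\In\to\infty$. The next result exploits the randomness of the noise.

\begin{thm}[Oracle Rate]\label{thm:noise}
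For all $\varepsilon,\delta\in(0,1)$, there is a constant $K$ with the following property. Suppose that $\sigma_\In=\sigma_\Out=1$, that $0<\sigma\le1$, and that
\[
\bar\kappa\le1-\varepsilon,\qquad d+\log(N_\In+N_\Out)\le D/K,\qquad N_\Out\ge KD .
\]
Then, with probability at least $1-\delta$,
\begin{equation}\label{eq:oracle}
\|\Pi_\star-\Pi_L\|_F\le K\,\frac{\sigma d}{\sqrt{N_\In}} .
\end{equation}
\end{thm}

The proof is in Appendix~\ref{app:noise}. In Schatten 1-norm, \eqref{eq:oracle} yields an error of order $\sigma d/\sqrt{\rho_\In}$. The earlier bound~\eqref{eq:old} yields order $\sigma d$, and only when $\sigma=O(1/d)$.

The rate in~\eqref{eq:oracle} is the minimax rate for an estimator that is told which points are inliers. Indeed, given $N$ Gaussian samples with covariance $I+\ell\,\Pi_L$ and $d\le m$, every estimator has worst-case mean squared Frobenius error at least a constant times $\min\{d,\ dm(1+\ell)/(N\ell^2)\}$; see~\cite{CMW}. Our inliers have $1+\ell=m/(d\sigma^2)$ after rescaling, so this quantity is at least $\min\{d,\sigma^2d^2/N_\In\}$.

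It may be surprising that Theorem~\ref{thm:noise} asks for \emph{many} outliers. Some hypothesis of this kind is necessary.

\begin{prop}[Failure with One Outlier]\label{prop:one}
Let $\sigma_\In=\sigma_\Out=1$ and $N_\Out=1$, and fix an integer $\rho_\In\ge2$. Suppose that $d\to\infty$, $D/d^4\to\infty$, $\sigma\to0$, and $\sigma d\to\infty$. Then $\|\Pi_\star-\Pi_L\|\to1$ in probability.
\end{prop}

The proof is in Appendix~\ref{app:one}. Here $\bar\kappa\to(\rho_\In(\rho_\In-1))^{-1/2}<1$, and the right-hand side of~\eqref{eq:oracle} tends to zero when $\sigma=d^{-3/4}$. By~\eqref{eq:cor}, the error does tend to zero when $\sigma d\to0$. So the noise scale $1/d$ that appears in~\cite{LMTZ} is the true one in this example. Noise lets the relaxation move a unit of trace out of $L$ at little cost, and a lone outlier collects all of it. We do not know the smallest number of outliers for which~\eqref{eq:oracle} holds, nor whether it holds when $d/D$ is not small.

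\section{Related Work}\label{sec:related}

We mention only the closest results; the survey~\cite{LM} covers the wider literature.

\subsection{Tyler's Estimator and Nonconvex Methods}

For data in general position, Tyler's M-estimator recovers $L$ when $N_\In/d>N_\Out/m$ \cite{Zha}, and Lerman and Zhang~\cite{LZ26} recently settled the case of equality. Hardt and Moitra~\cite{HM} reach the same threshold and give evidence of worst-case hardness beyond it. For Haystack data, Theorem~\ref{thm:phase} shows that this condition is less demanding than that of \rrp\ when $d\ll D$. It is more demanding, by an unbounded factor, when $m\ll D$ and $\rho_\In=2$.

Nonconvex methods for the least absolute deviations objective are analyzed in~\cite{MZL,ML,LLMZ} under sufficient conditions of permeance--alignment type. With very large samples, the method of~\cite{MZL} tolerates any fixed fraction of Haystack outliers; Theorem~\ref{thm:phase} shows that \rrp\ does not. The thresholding method of~\cite{CJN} has PCA-like guarantees under Gaussian noise when an $O(1/d)$ fraction of the points is adversarial. In Theorem~\ref{thm:noise} the outliers are random, but they may outnumber the inliers by a factor of order $D/d$.

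\subsection{Precedents for the Present Analysis}

The program, the data models, and the primal argument behind Lemma~\ref{lem:ascent} come from~\cite{LMTZ}. To our knowledge, \eqref{eq:old} has remained the best recovery guarantee for \rrp; it is the one used in~\cite{LM,MYL}. The quantity $\cP_\star$ appears in the sufficient conditions of Zhang and Lerman~\cite{ZL} for a related program. Another convex method, outlier pursuit, is exact when $N_\In/N_\Out$ exceeds $121d/9$ times an incoherence parameter~\cite{XCS}. Coudron and Lerman~\cite{CL} prove convergence at rate $N^{-1/2+\epsilon}$ toward the population version of a related convex estimator. Near-optimal noise rates for convex recovery from entrywise corruption appear in~\cite{CFMY}.

Lemma~\ref{lem:sandwich} uses a least-squares dual certificate, a device familiar from sparse recovery~\cite{Fuc}. The smoothing and the water-filling formula in Appendix~\ref{app:noise} are borrowed from the algorithmic part of~\cite{LMTZ}.

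\appendix

\section{Theorem~\ref{thm:main}: Supporting Results}\label{app:det}

\subsection{Proof of Proposition~\ref{prop:compare}}

Let $W\in\mathbb W$ have $\|W\|_F=1$, with singular values $s_j$ and right singular vectors $v_j\in L$. As in~\cite[App.~A]{LMTZ}, concavity gives
\[
\|Wy\|=\Big(\sum_js_j^2\langle v_j,y\rangle^2\Big)^{1/2}\ge\sum_js_j^2|\langle v_j,y\rangle| .
\]
Hence $\varphi(W)\ge\cP\ge\cP\|W\|_{S_1}/\sqrt d$. Also, $\|Wy\|\ge\langle\tilde y,|W|y\rangle$, so $\varphi(W)\ge\lambda_d(\sum_\In\tilde yy^\top)\tr|W|$.

Next, $\|M\|^2=\|H\|^2+\|T\|^2$. Both $H=\tilde Z_\Out Z_\Out^\top$ and $T=\tilde Z_\Out Y_\Out^\top$ have norm at most $\cA$. Moreover, $\|H\|\le\sum_\Out\|z\|$ and $\|T\|\le\sum_\Out\|y\|$, so the triangle inequality in $\R^2$ gives $\|M\|\le\sum_\Out\|x\|$.

Finally, $\langle M,W\rangle\le\|M\|\|W\|_{S_1}$ implies $\kappa\cP_\star\le\|M\|$. Thus $\cS_\star\ge\cP_\star-\|M\|\ge\cP/\sqrt d-\sqrt2\cA\ge4\cS$. \qed

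\subsection{Proof of Proposition~\ref{prop:opt}}

Let $e_1,\dots,e_d$ be an orthonormal basis of $L$. If the projected inliers lie on these axes, with total length $\ell_j$ on the $j$th axis, then $\varphi(W)=\sum_j\ell_j\|We_j\|$. In that case $\kappa=\max_j\|Me_j\|/\ell_j$ and $\cP_\star=\min_j\ell_j$.

Take a unit vector $v\in L^\perp$ and $0<\psi<\pi/2$, and put $e':=e_1\cos\psi+v\sin\psi$. Let $\alpha:=(1-\kappa_0)/(1+\kappa_0)$ and $1-\alpha<\beta<1$. Consider the dataset
\[
e_1,\quad\alpha e',\quad\beta e',\quad2e_2,\ \dots,\ 2e_d .
\]
First regard $L':=\operatorname{span}\{e',e_2,\dots,e_d\}$ as the target and $e_1$ as the only outlier. The residual is zero and the load is $1/(\alpha+\beta)<1$, so $\widehat\Pi=\Pi_{L'}$.

Now regard $L$ as the target and $\beta e'$ as the only outlier. Then
\[
\kappa=\frac{\beta}{1+\alpha\cos\psi},\qquad\cS_\star=1+\alpha\cos\psi-\beta,\qquad\cR=\alpha\sin\psi,
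\]
while $\|\widehat\Pi-\Pi_L\|_{S_1}=2\sin\psi$. Let $\psi\to0$ and $\beta\to1-\alpha$. \qed

\subsection{Rounding Almost Never Repairs a Solution}\label{app:generic}

We prove Theorem~\ref{thm:main}(iii). Without outliers $\kappa=0$, so assume $n:=N_\Out\ge1$. The load is positively homogeneous of degree one in the outliers, so $\{\kappa=1\}$ is a null set. Let $\mathcal E\subset(\R^D\setminus L)^n$ be the set of outlier configurations for which some solution $P\ne\Pi_L$ has $L$ as a dominant invariant subspace. By (i) and (ii), it suffices to show that $\mathcal E$ is null.

The set $\mathcal E$ is semialgebraic by the Tarski--Seidenberg theorem, so it is null unless it has an interior point~\cite[Ch.~2]{BCR}. Suppose it has one. Only finitely many proper subspaces of $L$, including $\{0\}$, are spanned by inliers. We may choose the interior point so that, for the first outlier $x_1$, the projection $y_1$ lies in none of them.

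Let $P$ be a corresponding solution, and use the notation~\eqref{eq:blocks}. Then $B=0$ and $\tr A=\tr C>0$. Dominance means that $\|A\|+\|C\|\le1$, so both norms are less than one. Hence $\ker Q$ is a proper subspace of $L$. It contains no outlier, so $f(P)>0$.

\emph{Step 1: The kernel of $Q$ is spanned by inliers.} Otherwise some unit vector $u\in\ker Q$ is orthogonal to every data point in $\ker Q$. Put $Q_t:=\frac m{m+t}(Q+tuu^\top)$, so that $I-Q_t$ is feasible for $0<t<1$. Since $\|(Q+tuu^\top)x\|^2=\|Qx\|^2+t^2\langle u,x\rangle^2$, its objective value is $\frac m{m+t}(f(P)+O(t^2))$. This is less than $f(P)$ for small $t$, a contradiction.

It follows that $Qy_1\ne0$. So $Q$ has a unit eigenvector $u\in L$ with eigenvalue $a\in(0,1)$ and $\langle u,y_1\rangle\ne0$. It also has a unit eigenvector $v\in L^\perp$ with eigenvalue $q>0$ and $\langle v,z_1\rangle\ne0$.

\emph{Step 2: A stationarity equation.} We claim that any outliers in $\R^D\setminus L$ for which this $P$ is optimal satisfy
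\begin{equation}\label{eq:stationary}
\sum_\Out\frac{\langle u,x\rangle\langle v,x\rangle}{\|Qx\|}=0 .
\end{equation}
Let $\Delta:=uv^\top+vu^\top$. There is a curve $Q_t=Q+t\Delta+O(t^2)$ with $I-Q_t$ feasible for small $t$ of both signs. If $a=q$, take $Q+t\Delta$; otherwise, conjugate $Q$ by rotations in the plane of $u$ and $v$. Points in $\ker Q$ are annihilated by $\Delta$, so they contribute $O(t^2)$ to the objective. Each remaining point contributes $(a+q)\langle u,x\rangle\langle v,x\rangle/\|Qx\|$ to the derivative at zero, and this vanishes for inliers. The claim follows.

\emph{Step 3: Deforming the outliers.} Let $\Xi$ have columns $\xi_i:=x_i/\|Qx_i\|^{1/2}$, one for each outlier, so that $x_i=\|Q\xi_i\|\xi_i$. For an $n\times n$ orthogonal matrix $O$ near the identity, define new outliers by the same formula from the columns of $\Xi':=\Pi_L\Xi O+\Pi_{L^\perp}\Xi$.

The derivative of $\sum_\Out\|Qx\|$ in a direction $\Delta'$ equals $\tr(Q\Delta'\,\Xi\Xi^\top)$. When $\Delta'$ is block diagonal with respect to $L\oplus L^\perp$, this depends only on the diagonal blocks of $\Xi\Xi^\top$, which the deformation preserves. By convexity, $P$ still minimizes the objective among block-diagonal feasible matrices. The new configuration lies in $\mathcal E$, so it has a block-diagonal solution. Therefore $P$ is a solution for the new configuration too.

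Now~\eqref{eq:stationary} gives $(\Xi^\top u)^\top O\,(\Xi^\top v)=0$ for all $O$ near the identity. This is impossible, because $\Xi^\top u$ and $\Xi^\top v$ both have a nonzero first coordinate. \qed

\section{Analysis of the Phase Transition}\label{app:phase}

In the remaining appendices, write $N:=N_\In$, $n:=N_\Out$, and $\rho:=\rho_\In$. Asymptotic estimates hold on events whose probability tends to one, and matrix error terms are measured in spectral norm. We repeatedly use the fact that a standard normal $p\times k$ matrix $G$ satisfies \cite[Prop.~B.3]{LMTZ}
\begin{equation}\label{eq:gauss}
\mathbb P\{\|G\|\ge\sqrt p+\sqrt k+t\}\le e^{-t^2/2}.
\end{equation}

\subsection{Tools for Computing the Load}

\begin{lemma}\label{lem:sandwich}
Let $y_1,\dots,y_N$ be the projected inliers, and let $\beta_i>0$. Regard $\Sigma:=\sum_i\beta_iy_iy_i^\top$ as an operator on $L$, and put $v_i:=\beta_i\Sigma^{-1}y_i$. Then
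\[
\min_i\|Mv_i\|\le\kappa\le\max_i\|Mv_i\|,\qquad\min_i\|v_i\|\le1/\cP_\star\le\max_i\|v_i\| .
\]
\end{lemma}

\begin{proof}
Since $\sum_iv_iy_i^\top=\Pi_L$, we have $\langle M,W\rangle=\sum_i\langle Mv_i,Wy_i\rangle$, which gives the upper bound on $\kappa$. For $W=M\Sigma^{-1}$, each $Wy_i$ is a positive multiple of $Mv_i$, which gives the lower bound. To treat $\cP_\star$, replace $M$ with $\Pi_L$ and use~\eqref{eq:Pdual}.
\end{proof}

\begin{lemma}\label{lem:cov}
If $g_1,\dots,g_k$ are independent standard normal vectors in $\R^p$ and $k/p\to\infty$, then $\sum_i\tilde g_ig_i^\top=(k\mu_p/\sqrt p)(I+o(1))$.
\end{lemma}

\begin{proof}
The vector $\xi:=p^{1/4}g/\|g\|^{1/2}$ has covariance $\mu_pI$. For each unit vector $u$, we have $2\langle\xi,u\rangle^2\le p\langle\tilde g,u\rangle^2+\langle g,u\rangle^2$, so $\xi$ is subgaussian with an absolute constant. The sample covariance of $k$ such vectors has spectral error of order $\sqrt{p/k}$ in probability~\cite[Thm.~4.6.1]{Ver}.
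\end{proof}

\subsection{Proof of Theorem~\ref{thm:phase}}

By passing to subsequences, we may assume that $\rho$ and $n/m$ converge in $[0,\infty]$.

\emph{Inliers.} We show that suitable weights give $\|v_i\|=(1+o(1))/\bar p$ uniformly in $i$. If $\rho\to\infty$, take $\beta_i=1/\|y_i\|$. Lemma~\ref{lem:cov} gives $\Sigma=\sigma_\In\mu_d\,\rho\,(I+o(1))$, and $v_i=\Sigma^{-1}\tilde y_i$.

If $\rho$ is bounded, then $d$ is comparable to $N$ and $\mu_d\to1$. Take $\beta_i=1$, and first rescale the $y_i$ to be standard normal in $\R^d$. Let $S:=\sum_{i\ge2}y_iy_i^\top$, and rotate so that $y_1=re_1$, where $r^2\sim\chi^2_d$. Block inversion gives $S^{-1}e_1=(1,-b)/s$. Here $b$ and $s$ are the coefficient vector and the residual sum of squares when we regress the first coordinate of $y_2,\dots,y_N$ on the others. Standard Wishart identities~\cite[Sec.~3.2]{Mui} give $s\sim\chi^2_{N-d}$ and $\|b\|^2\sim\chi^2_{d-1}/\chi^2_{N-d+1}$. By the Sherman--Morrison formula,
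\[
\|v_1\|^2=\frac{\|S^{-1}y_1\|^2}{(1+y_1^\top S^{-1}y_1)^2}=\frac{r^2(1+\|b\|^2)}{(s+r^2)^2}.
\]
By~\eqref{eq:regime}, all these degrees of freedom grow faster than $\log N$. So each chi-square variable is within a factor $1+o(1)$ of its mean, except with probability $o(1/N)$. A union bound gives $\|v_i\|^2=(1+o(1))\,d/(N(N-d))$ for all $i$. Undoing the scaling multiplies this by $d/\sigma_\In^2$, as required.

\emph{The matrix $H$.} We show that $\|H\|=(1+o(1))\bar h$. If $n/m\to\infty$, this follows from Lemma~\ref{lem:cov}. Otherwise $m\to\infty$, and $\|z\|=(1+o(1))\sigma_\Out\sqrt{m/D}$ uniformly over the outliers. It remains to check that $\|Z_\Out\|=(1+o(1))\sigma_\Out(\sqrt m+\sqrt n)/\sqrt D$. The upper bound is~\eqref{eq:gauss}. The lower bound follows from the Marchenko--Pastur law if $\lim n/m>0$, and from the length of one column if $n/m\to0$.

\emph{The matrix $T$.} Condition on the inliers and on $Z_\Out$. For a unit vector $u\in L$, the vector $Tu$ has the law of $\sigma_\Out D^{-1/2}\tilde Z_\Out g$, where $g\in\R^n$ is standard normal. Thus $\E\|Tu\|^2=\sigma_\Out^2\rho_\Out$. Also, $\|\tilde Z_\Out\|=O(1+\sqrt{n/m})$ by~\cite[Lem.~B.4]{LMTZ}. Gaussian concentration and a union bound give
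\[
\max_{i\le N}\big|\|T\tilde v_i\|-\sigma_\Out\sqrt{\rho_\Out}\big|
=O\Big(\frac{\sigma_\Out\|\tilde Z_\Out\|\sqrt{\log N}}{\sqrt D}\Big)
=O\Big(\frac{\bar h\sqrt{\log N}}{\sqrt m+\sqrt n}\Big)=o(\bar h).
\]

Combining the three estimates,
\[
\|Mv_i\|^2=\|v_i\|^2\big(\|H\|^2+\|T\tilde v_i\|^2\big)=(1+o(1))\,\bar\kappa^2
\]
uniformly in $i$. Lemma~\ref{lem:sandwich} gives the two limits, and Theorem~\ref{thm:main}(iii) gives the statement about recovery. \qed

\section{Analysis of Noisy Inliers}\label{app:noise}

We express the output of \rrp\ as a weighted PCA. The weights depend on the data, so we first establish a bound that is uniform over the relevant weights.

\subsection{A Uniform Bound for Weighted Sums}

Assume $d\le m$, and fix $K_0\geq1$. Let $\mathbb T$ be the set of pairs $(A,C)$ of operators on $L$ and $L^\perp$, respectively, with
\[
0\preceq A\preceq K_0\sigma I,\qquad0\preceq C\preceq I,\qquad\tr C\le d .
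\]
Give $\mathbb T$ the metric $\|A-A'\|/\sigma+\|C-C'\|$.

\begin{lemma}\label{lem:chain}
Let $u_i\in L$ and $v_i\in L^\perp$, for $i\le k$, be independent uniform unit vectors. Let $c_i:\mathbb T\to[-b,b]$ be a $b$-Lipschitz function that is determined by $(u_i,v_i)$ and is unchanged when $u_i$ changes sign. Then
\[
\E\sup_{t\in\mathbb T}\Big\|\sum_ic_i(t)\,v_iu_i^\top\Big\|_F\le K_1b\sqrt k,
\]
where $K_1$ depends only on $K_0$.
\end{lemma}

\begin{proof}
Put $p:=md$ and $\zeta_i:=v_iu_i^\top\in\R^p$, and let $G$ be the $p\times k$ matrix with columns $\zeta_i$. The vectors $\sqrt p\,\zeta_i$ are centered and isotropic, with norm $\sqrt p$. Their unit marginals have fourth moments at most $9$, because $p^2\,\E(v_i^\top Uu_i)^4\le\E(g^\top Ug')^4\le9\|U\|_F^4$ for independent standard normal $g,g'$. For $k\ge2p$ independent copies of such a vector, Tikhomirov~\cite{Tik} bounds the norm of the sample covariance by an absolute constant with probability at least $1-1/p$. Also, $\|G\|^2\le k$ always. Adding columns if $k<2p$, we obtain
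\[
\E\|G\|^2=O(1+k/p).
\]
If $k\le p$, the supremum is at most $\|G\|\,b\sqrt k$, and we are done.

Let $k>p$. By symmetry, we may insert independent random signs $\epsilon_i$ into the sum. Condition on the $u_i$ and $v_i$, and consider the process $\sum_i\epsilon_ic_i(t)\langle U,\zeta_i\rangle$, indexed by $t\in\mathbb T$ and $\|U\|_F\le1$. It vanishes at $U=0$. Its increments are subgaussian for the metric $b\|G\|(\operatorname{dist}(t,t')+\|U-U'\|_F)$.

Each admissible $C$ is within $\eta$ of a matrix $JJ^\top$, where $\|J\|\le1$ and $J$ has at most $d/\eta$ columns. Volumetric nets for $A/\sigma$, $J$, and $U$ show that the index set has metric entropy $O(p\,\eta^{-1}\log(2/\eta))$ at scale $\eta\le1$. The square root of this bound is integrable at zero. Dudley's inequality~\cite[Thm.~8.1.3]{Ver} therefore bounds the conditional expected supremum by $O(b\|G\|\sqrt p)$. Take expectations to finish.
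\end{proof}

\subsection{Proof of Theorem~\ref{thm:noise}}

Write $\rho':=\rho_\Out$. It suffices to show that $\|\Pi_\star-\Pi_L\|_F\sqrt N/(\sigma d)$ is bounded in probability along every sequence of models with
\[
\bar\kappa\le1-\varepsilon,\qquad d+\log(N+n)=o(D),\qquad\rho'\to\infty,\qquad0<\sigma\le1 .
\]
Indeed, counterexamples for $K=1,2,\dots$ would form a sequence where this fails. Constants hidden by $\lesssim$ depend only on $\varepsilon$, and $O_{\mathbb P}$ denotes boundedness in probability. Since $\bar\kappa\ge\mu_m\rho'/\rho$, we have $\rho'\le2\rho$. In particular, $\rho\to\infty$.

\emph{Step 0: Properties of the data.} Theorem~\ref{thm:phase} gives $\kappa\le1-\varepsilon/2$, and \cite[Lem.~B.2]{LMTZ} gives $\cP\gtrsim N/\sqrt d$. By Gaussian concentration, the outliers satisfy, uniformly,
\[
\|z_i\|=1+o(1),\qquad\|y_i\|=o(1),\qquad X_\Out X_\Out^\top=\rho'(I+o(1)).
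\]
The inliers satisfy $\|z_i\|=(1+o(1))\sigma$ and $\|y_i\|^2\lesssim1+(\log N)/d$ uniformly, as well as
\[
\|Y_\In\|^2\lesssim\rho,\qquad\|Z_\In\|^2\le\sigma^2\big(1+\sqrt{N/m}+o(1)\big)^2=o(\sigma^2\rho).
\]
Because $(1/\rho+d/m)(1+(\log N)/d)\to0$, it follows that
\begin{equation}\label{eq:mixed}
\|Z_\In\|\max_\In\|y_i\|=o(\sigma\sqrt\rho).
\end{equation}
Finally, uniformly over numbers $\eta_i\in[0,1]$,
\begin{equation}\label{eq:sparse}
\begin{aligned}
\sum_\Out\eta_i=o(n)&\ \Longrightarrow\ \Big\|\sum_\Out\eta_ix_ix_i^\top\Big\|=o(\rho'),\\
\sum_\In\eta_i=o(N)&\ \Longrightarrow\ \Big\|\sum_\In\eta_iz_iz_i^\top\Big\|\lesssim\sigma^2\big(1+o(N/m)\big).
\end{aligned}
\end{equation}
To see this, note that a vector in $[0,1]^k$ whose sum is at most an integer $s$ is a convex combination of indicators of sets of size at most $s$. By~\eqref{eq:gauss} and a union bound, any $s$ of $k$ independent $\mathrm N(0,I_p/p)$ vectors form a matrix with squared norm $O(1+s\log(ek/s)/p)$, except with probability $e^{-p/2}$. Now take $s=o(k)$.

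\emph{Step 1: Smoothing.} Put $\delta_i:=\|z_i\|/2$. Define $\hat f$ by replacing each term $r=\|Qx_i\|$ of $f$ with $(r^2/\delta_i+\delta_i)/2$ whenever $r<\delta_i$. Then $\hat f$ is convex and differentiable, $\hat f\ge f$, and $\hat f(\Pi_L)=f(\Pi_L)$.

Let $P$ be any feasible minimizer of $\hat f$; all estimates below are uniform over this choice. Let $\Pi$ be its rounding, put $E:=(I-\Pi)\Pi_L$, and use the notation~\eqref{eq:blocks}. Define
\[
r_i:=\|Qx_i\|,\qquad\omega_i:=1/\max\{r_i,\delta_i\},\qquad\Lambda:=\sum_i\omega_ix_ix_i^\top\succ0 .
\]
Since $f(P)\le f(\Pi_L)$, Lemma~\ref{lem:ascent} gives $\sum_\In r_i\le\varphi(W)+\cR\lesssim\sigma N$. Hence $\sum_\In\omega_i^{-1}\lesssim\sigma N$.

With $\Lambda$ held fixed, the strictly convex function $\frac12\tr(Q\Lambda Q)$ has the same gradient at $P$ as $\hat f$. So $P$ is its unique feasible minimizer. By~\cite[Lem.~C.1]{LMTZ}, there is a $\theta>0$ such that $Q$ has the eigenvectors of $\Lambda$, with eigenvalues $\min\{1,\theta/\lambda_k(\Lambda)\}$. All eigenvalues of $P$ are less than one, so its rank exceeds $d$, and $\theta<\lambda_{d+1}(\Lambda)$. Thus $\Pi$ projects onto a dominant invariant subspace of $\Lambda$.

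Put $\eta_i:=\min\{1,\|By_i+Cz_i\|/\|z_i\|\}$. Since $\Pi_{L^\perp}Qx_i=z_i-By_i-Cz_i$, we have $r_i\ge(1-\eta_i)\|z_i\|$. Treating $\eta_i\le1/2$ and $\eta_i>1/2$ separately, we find that
\begin{equation}\label{eq:eta}
\omega_i\le\frac{1+2\eta_i}{\|z_i\|},\qquad\omega_ir_i^2\ge(1-2\eta_i)\|z_i\| .
\end{equation}

\emph{Step 2: A spectral gap.} For the outliers, $\sum_\Out\eta_i^2\lesssim\|PX_\Out\|_F^2\lesssim d\rho'=o(n)$, so $\sum_\Out\eta_i=o(n)$. Also $\omega_i\ge1/\|x_i\|$. By~\eqref{eq:sparse} and~\eqref{eq:eta},
\begin{equation}\label{eq:outiso}
\sum_\Out\omega_ix_ix_i^\top=\rho'(I+o(1)).
\end{equation}
For the inliers, the Cauchy--Schwarz inequality shows that each unit vector $u\in L$ satisfies
\[
\sum_\In\omega_i\langle u,y_i\rangle^2\ge\frac{\cP^2}{\sum_\In\omega_i^{-1}}\gtrsim\frac\rho\sigma .
\]
The inlier weights are $O(1/\sigma)$, so Step 0 shows that $\sum_\In\omega_iz_iy_i^\top$ and $\sum_\In\omega_iz_iz_i^\top$ have norm $o(\rho)$.

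Let $\Lambda_L$ and $\Lambda_\perp$ be the compressions of $\Lambda$ to $L$ and $L^\perp$, and let $F:=\sum_i\omega_iz_iy_i^\top$. We have shown that
\[
\lambda_{d+1}(\Lambda)\le\|\Lambda_\perp\|\lesssim\rho,\qquad\lambda_d(\Lambda_L)-\|\Lambda_\perp\|\gtrsim\rho/\sigma,\qquad\|F\|=o(\rho).
\]
Following the Davis--Kahan argument, take norms in the identity $E\Lambda_L=\Lambda(I-\Pi)E-(I-\Pi)F$. This yields
\begin{equation}\label{eq:dk}
\|E\|\lesssim\frac\sigma\rho\|F\|=o(\sigma),\qquad\|E\|_F\lesssim\frac\sigma\rho\|F\|_F .
\end{equation}
Since $B=(\Pi_{L^\perp}\Pi)P\Pi_L+\Pi_{L^\perp}PE$, we have $\|B\|\le2\|E\|$ and $\|B\|_F\le2\|E\|_F$. Moreover, $\|A\|\le\theta/\lambda_d(\Lambda)+\|E\|^2\lesssim\sigma$. So $(A,C)\in\mathbb T$ for a constant $K_0$ that depends only on $\varepsilon$.

\emph{Step 3: Cancellation in $F$.} Let $\bar\omega_i$ be the weight obtained by deleting the off-diagonal blocks of $Q$:
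\[
\bar\omega_i(A,C):=1\big/\max\big\{(\|Ay_i\|^2+\|z_i-Cz_i\|^2)^{1/2},\ \delta_i\big\}.
\]
As a function on $\mathbb T$, it is unchanged when $y_i$ changes sign. Condition on all the lengths $\|y_i\|$ and $\|z_i\|$, and put $c_i:=\bar\omega_i\|z_i\|\|y_i\|$. Then $|c_i|\le2\|y_i\|$, and $c_i$ has Lipschitz constant at most $4\|y_i\|(1+\sigma\|y_i\|/\|z_i\|)$.

Put $s_i:=\|y_i\|$ for inliers and $s_i:=\sqrt{D/d}\,\|y_i\|$ for outliers, so that $s_i^2\sim\chi_d^2/d$. When the lengths $\|z_i\|$ are as in Step 0, both bounds on $c_i$ are $O((1+s_i)^2)$ for inliers and $O(\sqrt{d/D}\,(1+s_i)^2)$ for outliers. Apply Lemma~\ref{lem:chain} to each group $\{i:j\le s_i<j+1\}$, separately for inliers and outliers, and average over the $s_i$. The series $\sum_{j\ge0}(j+2)^2\,\mathbb P\{s_i\ge j\}^{1/2}$ is bounded by an absolute constant, and $nd/D=\rho'd\le2N$. Therefore
\[
\sup_{\mathbb T}\Big\|\sum_i\bar\omega_iz_iy_i^\top\Big\|_F=O_{\mathbb P}\big(\sqrt N+\sqrt{nd/D}\big)=O_{\mathbb P}(\sqrt N).
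\]
Next, $|\omega_i-\bar\omega_i|\le\delta_i^{-2}\|(B+B^\top)x_i\|$. Within either group of points, this gives
\[
\Big\|\sum_i(\omega_i-\bar\omega_i)z_iy_i^\top\Big\|_F\le\|Z\|\,\max_i\|y_i\|\cdot\max_i\delta_i^{-2}\cdot\sqrt2\,\|B\|_F\|X\| .
\]
The right-hand side is $o(\rho/\sigma)\|B\|_F$ for the inliers, by~\eqref{eq:mixed}, and it is $o(\rho')\|B\|_F$ for the outliers. Thus $\|F\|_F\le O_{\mathbb P}(\sqrt N)+o(\rho/\sigma)\|E\|_F$. Insert this into~\eqref{eq:dk} and absorb the last term:
\begin{equation}\label{eq:rate}
\|E\|_F=O_{\mathbb P}(\sigma\sqrt N/\rho)=O_{\mathbb P}(\sigma d/\sqrt N).
\end{equation}

\emph{Step 4: The smoothing is inactive.} Since $\|B\|=o(\sigma)$ and $\|C\|_F^2\le d$,
\[
\sum_\In\eta_i^2\lesssim\sigma^{-2}\big(\|B\|^2d\,\|Y_\In\|^2+d\,\|Z_\In\|^2\big)=o(N).
\]
So $\sum_\In\eta_i=o(N)$. Combine~\eqref{eq:sparse}, \eqref{eq:eta}, and~\eqref{eq:outiso}, and use $\rho'\to\infty$ to absorb the terms of order $\sigma(1+\sqrt{N/m})$. We get
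\[
\lambda_{d+1}(\Lambda)\le\|\Lambda_\perp\|\le(1+o(1))(n+\sigma N)/m .
\]
On the other hand, $Q\Lambda Q\preceq\theta Q$ and $\tr Q=m$, so~\eqref{eq:eta} gives
\[
\theta m\ge\sum_i\omega_ir_i^2\ge(1-o(1))(n+\sigma N).
\]
Hence the eigenvalues of $Q$ on the range of $I-\Pi$ are all $1-o(1)$, and
\[
r_i\ge(1-o(1))\|(I-\Pi)x_i\|\ge(1-o(1))\big((1-\|E\|)\|z_i\|-\|E\|\|y_i\|\big).
\]
We claim that $\|E\|\|y_i\|=o(\|z_i\|)$ uniformly. This is clear for outliers. For inliers, it follows from~\eqref{eq:dk} when $d\ge\log N$. When $d<\log N$, \eqref{eq:rate} gives $\|E\|\max_\In\|y_i\|=O_{\mathbb P}(\sigma\log N/\sqrt N)$, which also suffices.

Thus every minimizer of $\hat f$ lies in the open set where $r_i>\delta_i$ for all $i$. There $f=\hat f$, so by convexity the minimizers of $\hat f$ are exactly the minimizers of $f$ in that set. They form a nonempty, closed, relatively open subset of the convex solution set of~\eqref{eq:rrp}, so the two sets coincide. Therefore~\eqref{eq:rate} applies to every solution of~\eqref{eq:rrp}, and $\|\Pi_\star-\Pi_L\|_F=\sqrt2\|E\|_F$. \qed

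\subsection{Proof of Proposition~\ref{prop:one}}\label{app:one}

Let $x_0$ be the outlier, and put $u:=\tilde x_0$. Project the inliers onto $u^\perp$ to obtain the columns $x_i'$ of a matrix $X'$. Since $u$ is independent of the inliers and $D/d^4\to\infty$,
\[
\gamma:=\sum_\In|\langle u,x_i\rangle|=O_{\mathbb P}(N/\sqrt D)=o(1/d).
\]
In particular, $\gamma=o(\sigma)$, so the Gram matrix satisfies $\Gamma:=X'^\top X'=Y_\In^\top Y_\In+\sigma^2(I+o(1))$.

Let $V(s)$ be the minimum of $\sum_i\|x_i'-P'x_i'\|$ over operators $0\preceq P'\preceq I$ on $u^\perp$ with trace $s$. The function $V$ is convex. We bound its slope near $d-1$, writing $b:=\sqrt{\rho(\rho-1)}$.

The columns $g_i$ of $X'\Gamma^{-1}$ satisfy $\|g_i\|^2=(\Gamma^{-1})_{ii}$, and $\sum_ig_ix_i'^\top$ is an orthoprojector of rank $N$. Pairing it with $I-P'$ gives $V(s)\max_i\|g_i\|\ge N-s$. The orthoprojector onto $\ker Y_\In$ has diagonal entries with the $\mathrm{Beta}((N-d)/2,d/2)$ law, so they all equal $1-1/\rho+o(1)$. The nonzero eigenvalues of $Y_\In^\top Y_\In$ are at least $(\sqrt\rho-1)^2-o(1)$. Hence $(\Gamma^{-1})_{ii}\le(1+o(1))(1-1/\rho)/\sigma^2$, and
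\[
V(d-1)\ge(1-o(1))\,\sigma d\,b .
\]
Next, put $\alpha:=b/(2\rho^2)$. Take $P'$ to be $1-\alpha\sigma$ times the projector onto the top $d$ left singular vectors of $X'$. By Cauchy--Schwarz,
\[
V(d-\alpha\sigma d)\le\sqrt N\Big(\sum_{k>d}\lambda_k(\Gamma)+\alpha^2\sigma^2\tr\Gamma\Big)^{1/2}
\le(1+o(1))\,\sigma d\sqrt{b^2+\alpha^2\rho^2}.
\]
Now $\sqrt{b^2+\alpha^2\rho^2}\le b+\alpha/4$ and $\sigma d\to\infty$. So the chord of $V$ from $d-\alpha\sigma d$ to $d-1$ has slope at least $-1/4-o(1)$. By convexity, $V(d-1+t)\ge V(d-1)-t/2$ for $0\le t\le1$.

Let $P_\star$ solve~\eqref{eq:rrp}, and put $t:=u^\top(I-P_\star)u$. The compression of $P_\star$ to $u^\perp$ has trace $d-1+t$, so
\[
f(P_\star)\ge V(d-1+t)-\gamma+t\|x_0\| .
\]
Feasible points of the form $uu^\top+P'$ show that $f(P_\star)\le V(d-1)$. Since $\|x_0\|\to1$, we conclude that $t=o(1/d)$. The trace constraint gives $\lambda_{d+1}(P_\star)\le d/(d+1)$, and so $\|(I-\Pi_\star)u\|^2\le(d+1)t\to0$. Meanwhile $\|\Pi_Lu\|\to0$. Therefore $\|\Pi_\star-\Pi_L\|\to1$. \qed

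\end{document}
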